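\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\q}{\mathbf{q}}

\title{Serial Dictatorship under Distributional Constraints:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ashlagi, Saberi and Shameli gave a strategyproof, polynomial-time serial dictatorship for schools with lower and upper quotas on groups of student types. It seats at least as many students as any feasible fractional assignment, and it is Pareto efficient for quotas shifted by at most the number of types. We prove their theorem in about a page. The proof keeps the quotas fixed, raises a lower bound on a fractional optimum, and follows one rounding carry per type. It covers a simpler mechanism as well as theirs. Their mechanism needs a one-term correction, without which Pareto efficiency fails.
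\end{abstract}

\section{Introduction}

In serial dictatorship (SD), students line up and each takes the best seat still on offer. Nobody gains by lying, and the outcome is Pareto efficient. The rule is harder to run when schools place lower and upper quotas on overlapping groups of students, because it is then NP-complete to decide whether the quotas can be met at all.

\citet{AshlagiSS} overcome this by letting the quotas move a little. Their main result, Theorem~1 of their paper, concerns an SD whose menus are computed by linear programming. The mechanism is strategyproof, shifts each quota by at most the number of types, and is Pareto efficient for the shifted quotas. It also seats at least as many students as the best fractional assignment. To achieve this it assigns some students only in part, and completes their assignments later by editing the quotas. The analysis follows these edits through five lemmas and three claims.

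We give a shorter proof, in which no quota is edited during the run and no student is partly assigned. We fix the polytope of optimal fractional assignments and raise a coordinatewise lower bound, the \emph{floor}, until it reaches a point of that polytope. Feasibility and monotonicity of the linear programs are then automatic. Rounding is controlled by one number per type, the \emph{carry}, and one invariant: every positive amount of room left for a type exceeds its carry. The shift of the quotas is simply the difference between the allocation and the floor.

The argument applies to a family of mechanisms. One member has a two-line description. Another is the mechanism of Ashlagi et al., with one term added to its linear program. Some correction is unavoidable: as printed, that program can produce an outcome that is not Pareto efficient (Appendix~\ref{app}). For the corrected mechanism we obtain every conclusion of their theorem under the same hypotheses.

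\subsection{Related work}

The closest work is \citet{AshlagiSS}, and we know of no other proof of their theorem. We refer throughout to the text and numbering of the arXiv version, which we have not compared with the journal version. Several ingredients below are theirs: menus computed by linear programming, the use of schools with less than one unit of room to absorb rounding errors, and the perturbation argument for Pareto efficiency. Our Lemma~\ref{lem:error} follows the idea of their Lemma~5. Our floor appears in their Claims~2 and~3 as an auxiliary vector. What is new is to run the whole mechanism on that vector, and to replace the accounting of partial assignments by the carry invariant.

Raising lower bounds while they remain extendable is also how their probabilistic serial mechanism works, as does the vigilant eating rule of \citet{AzizBrandl}. Carrying a rounding error forward is a classical device; see \citet{Tijdeman} and \citet{Doerr}. Perturbing capacities to obtain good integral matchings is the approach of \citet{NguyenVohra}. We use no result from any of these papers.

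\section{Model}

There are {\bf students} $1,\dots,n$ and a finite set $M$ of {\bf schools}, one of which is the outside option $\phi$. The others are {\bf regular}. Student $i$ has a public {\bf type} $t_i\in T$, and $C_t$ students have type $t$. Preferences over $M$, whether true or reported, are strict and rank $\phi$ last.

A pair $(t,s)\in T\times M$ is a {\bf cell}. For $x\in\mathbb{R}^{T\times M}$ and $R\subseteq T$, write
\[
x_{R,s}=\sum_{t\in R}x_{t,s},\qquad A(x)=\sum_{s\neq\phi}x_{T,s}.
\]
An {\bf assignment} is a vector $x\ge 0$ with row sums $\sum_s x_{t,s}=C_t$. For an assignment, $A(x)=n-x_{T,\phi}$. An {\bf allocation} is a map $\sigma$ from students to schools. Its {\bf count} is the integral assignment that records how many students $\sigma$ puts in each cell.

Each regular school $s$ has a family $Z(s)$ of subsets of $T$, with {\bf quotas} $\underline q_{R,s}$ and $\bar q_{R,s}$ for $R\in Z(s)$. A vector $x$ {\bf satisfies} $\q$ if
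\[
\underline q_{R,s}\le x_{R,s}\le \bar q_{R,s}\qquad\text{for all regular $s$ and all } R\in Z(s).
\]
For $\Delta\in\mathbb{R}^{T\times M}$, the quotas $\q+\Delta$ are obtained by adding $\Delta_{R,s}$ to both bounds. Thus $x$ satisfies $\q+\Delta$ exactly when $x-\Delta$ satisfies $\q$.

We assume that some assignment satisfies $\q$. Let $\OPT$ be the largest value of $A(x)$ among such assignments, and let $\cP$ be the nonempty polytope of those that attain it.

An allocation is {\bf feasible} for given quotas if its count $y$ satisfies them, and {\bf allocative efficient} if $A(y)\ge\OPT$. It is {\bf Pareto efficient} for given quotas if no allocation feasible for them makes some student better off and none worse off. A mechanism is {\bf strategyproof} if no student can ever obtain a better school by misreporting.

\section{Serial Dictatorship with a Rising Floor}

The mechanism stores two vectors, both initially zero: the count $y$ of the students who have chosen so far, and the {\bf floor} $z$. From them we define
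\begin{gather*}
K=\{x\in\cP: x\ge z\},\qquad f(t,s)=\max_{x\in K}\,(x_{t,s}-z_{t,s}),\\
\Delta=y-z,\qquad d_t=\sum_{s\in M}\Delta_{t,s}.
\end{gather*}
We call $f(t,s)$ the {\bf room} in cell $(t,s)$, and $d_t$ the {\bf carry} of type $t$.

The floor changes only when some $z_{t,s}$ is raised by an amount $\rho\le f(t,s)$. Such a raise shrinks $K$ but keeps every point of $K$ that maximizes $x_{t,s}$. Hence \emph{$K$ stays nonempty, $f(t,s)$ falls by exactly $\rho$, and no room ever increases}. There are two kinds of raise.

\medskip\noindent{\bf The Choice Step.} The menu of a student of type $t$ consists of the schools $s$ with $f(t,s)>0$. She receives her favorite school $s$ on the menu, for good. We add $1$ to $y_{t,s}$ and $\min\{1,f(t,s)\}$ to $z_{t,s}$. Any shortfall thus goes into the carry.

\medskip\noindent{\bf The Repayment Step.} A {\bf repayment} takes a cell with $f(t,s)<1$ and raises $z_{t,s}$ by at most $\min\{f(t,s),d_t\}$, leaving $y$ alone. After each choice we make finitely many repayments, ending in a state where
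\begin{equation}\tag{$*$}\label{star}
\text{no cell satisfies } 0<f(t,s)\le d_t .
\end{equation}
Any rule for doing so is allowed, provided it ignores the reports of students who have not yet chosen.

\begin{algorithm}[H]
\caption{Serial Dictatorship with a Rising Floor}\label{alg}
\begin{algorithmic}[1]
\State $y\gets 0$, $z\gets 0$.
\For{$i=1,\dots,n$}
\State $\sigma(i)\gets$ the school $s$ that $i$ ranks highest among those with $f(t_i,s)>0$.
\State Add $1$ to $y_{t_i,\sigma(i)}$ and $\min\{1,f(t_i,\sigma(i))\}$ to $z_{t_i,\sigma(i)}$.
\State Make repayments, ending in a state that satisfies \eqref{star}.
\EndFor
\State \Return $\sigma$ and $\Delta=y-z$.
\end{algorithmic}
\end{algorithm}

The {\bf default rule} for line~5 is: while some cell violates \eqref{star}, raise its floor by $f(t,s)$. These raises are repayments because the carry stays below one (Lemma~\ref{lem:carry}). Each exhausts a cell, so there are at most $|T||M|$ of them in the whole run.

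\subsection{A simple example}\label{sec:example}

Students $1,\dots,5$ have types $u,a,u,b,c$, in that order. There are two regular schools. Student~3 prefers $s_2$, and the others prefer $s_1$. All lower quotas are zero. School $s_1$ has upper quota $1$ for each of $\{a,b,u\}$, $\{a,c,u\}$ and $\{b,c,u\}$. School $s_2$ has upper quota $1$ for $\{u\}$ and $0$ for $\{a,b,c\}$.

Adding the constraints of $s_1$ gives $2x_{T,s_1}+x_{u,s_1}\le3$. It follows that $\OPT=5/2$ and that $\cP$ is a single point. At this point each of $a,b,c$ is split evenly between $s_1$ and $\phi$, and $u$ has one unit at $s_2$ and one at $\phi$.

Student~1 finds no room at $s_1$ and takes $s_2$. Student~2 takes $s_1$, where her type has room $1/2$. This creates a carry of $1/2$, which is repaid at $(a,\phi)$. Student~3 is left with $\phi$, and students~4 and~5 proceed as student~2 did. Four students are seated, and the three quota intervals of $s_1$ move from $[0,1]$ to $[1,2]$.

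\subsection{Analysis of Algorithm \ref{alg}}

Let $n_t$ be the number of students of type $t$ who have yet to choose. Since $\sum_s y_{t,s}=C_t-n_t$, at all times
\begin{equation}\label{mass}
\sum_{s\in M}(x_{t,s}-z_{t,s})=n_t+d_t\qquad\text{for every }x\in K,
\end{equation}
and every term on the left is nonnegative.

\begin{lemma}\label{lem:carry}
Every menu is nonempty, $0\le d_t<1$ throughout the run, and $z\in\cP$ at the end.
\end{lemma}

\begin{proof}
Initially all carries are zero and \eqref{star} holds. A repayment keeps the carry in $[0,1)$. When a student of type $t$ is about to choose, the right side of \eqref{mass} is at least $1$, so her menu is nonempty. If she picks a cell with room $f\ge1$, the carry is unchanged. Otherwise $d_t<f<1$ by \eqref{star}, and the new carry $d_t+1-f$ lies in $[0,1)$.

At the end $n_t=0$, so \eqref{mass} gives $f(t,s)\le d_t$ for every cell. By \eqref{star} every room is zero, which means that $K=\{z\}$.
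\end{proof}

\begin{lemma}\label{lem:error}
For every cell, $-1<\Delta_{t,s}<1$. Moreover, $\Delta_{t,\phi}\le0$.
\end{lemma}

\begin{proof}
The entry $\Delta_{t,s}$ rises only when a student picks $(t,s)$ while its room $f$ is less than $1$. It then rises by $1-f<1$ and the cell is exhausted, so this happens at most once. The entry falls only through repayments at $(t,s)$. These begin when the room is less than $1$, and each uses up as much room as it repays, so their total is less than $1$.

A student of type $t$ picks $\phi$ only if no regular school has room for $t$. In that case \eqref{mass} gives $f(t,\phi)=n_t+d_t\ge1$. So $\Delta_{t,\phi}$ never rises.
\end{proof}

\begin{theorem}\label{thm}
Under any repayment rule, the allocation $\sigma$ and the vector $\Delta$ returned by Algorithm~\ref{alg} have the following properties:
\begin{enumerate}
\item[(i)] $\sigma$ is feasible for $\q+\Delta$;
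\item[(ii)] $\sigma$ is allocative efficient;
\item[(iii)] $|\Delta_{R,s}|\le|R|\le|T|$ for every regular school $s$ and every $R\in Z(s)$;
\item[(iv)] $\sigma$ is Pareto efficient for $\q+\Delta$.
\end{enumerate}
In addition, the mechanism is strategyproof.
\end{theorem}

\begin{proof}
Let $y$ and $z$ have their final values. By Lemma~\ref{lem:carry}, $y-\Delta=z\in\cP$, which gives (i). Lemma~\ref{lem:error} gives (iii). It also gives $y_{T,\phi}\le z_{T,\phi}=n-\OPT$, which is (ii). The mechanism is strategyproof because a student's menu does not depend on her report, and she receives the school on it that she reports as best.

For (iv), suppose that $\sigma'$ is feasible for $\q+\Delta$ and Pareto dominates $\sigma$, and let $y'$ be its count. Let $i$ be the first student with $\sigma'(i)\ne\sigma(i)$, and let $z^\circ\le z$ be the floor just before she chose. She prefers $\sigma'(i)$, so the cell $e=(t_i,\sigma'(i))$ had no room at that time or later. For small $\varepsilon\in(0,1)$, consider
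\[
x=z+\varepsilon(y'-y)=(1-\varepsilon)z+\varepsilon(y'-\Delta).
\]
Students before $i$ contribute nothing to $y'-y$. We make three observations.
\begin{itemize}
\item \emph{$x\ge z^\circ$.} If $y'-y$ is negative in some cell, then a student $j\ge i$ picked that cell and raised its floor. So $z>z^\circ$ in that cell, and a small enough $\varepsilon$ suffices.
\item \emph{$x\in\cP$.} We have $x\ge z^\circ\ge0$, and $x$ has the same row sums as $z$. It satisfies $\q$ because both $z$ and $y'-\Delta$ do. No student moves from a regular school to $\phi$ under $\sigma'$, so $A(x)\ge A(z)=\OPT$.
\item \emph{$x_e>z^\circ_e$.} No student $j\ge i$ picked $e$, whereas $\sigma'$ puts $i$ there. So $y'_e>y_e$.
\end{itemize}
Together they say that $e$ had positive room when $i$ chose, a contradiction.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item With rational quotas and the default rule, the algorithm runs in polynomial time. Put $k=|T||M|$. There are at most $n+k$ raises, and after each one the rooms are found by solving $k$ linear programs. These programs have $k$ variables and a fixed constraint matrix with entries in $\{0,\pm1\}$. By Cramer's rule, each raise multiplies a common denominator of the quotas, $\OPT$ and $z$ by at most $k!$. All numbers therefore have polynomial length.
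\item The proof uses only that the quotas are linear inequalities. It applies unchanged to quotas on an arbitrary set $B$ of cells, such as regional caps, and shifts them by at most $|B|$.
\end{enumerate}

\section{The Mechanism with Dynamic Menus}

We now check that the mechanism of \citet{AshlagiSS}, once corrected, is Algorithm~\ref{alg} with a particular repayment rule.

Their mechanism stores a fractional count $\hat y$, a shift $\hat\Delta$, and a remainder $r_j$ for each student, all initially zero. Their program (LP2) defines $\hat f(t,s)$ as the largest $x_{t,s}$ over all $x\ge0$ such that $x+\hat y$ has row sums $C_t$, satisfies $\q+\hat\Delta$, and obeys
\begin{equation}\label{printed}
A(x+\hat y)\ge\OPT.
\end{equation}
Round $i$ has two steps.
\begin{itemize}
\item \emph{Assignment.} Student $i$ receives her favorite school $s_i$ with $\hat f(t_i,s_i)>0$. The amount $\min\{1,\hat f(t_i,s_i)\}$ is added to $\hat y_{t_i,s_i}$, and $r_i$ is set to one minus that amount.
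\item \emph{Resolution.} While there are a student $j$ with $r_j>0$ and a school $s\ne s_j$ with $0<\hat f(t_j,s)<1$, put $\rho=\min\{\hat f(t_j,s),r_j\}$. Subtract $\rho$ from $r_j$ and $\hat\Delta_{t_j,s}$, and add it to $\hat y_{t_j,s_j}$ and $\hat\Delta_{t_j,s_j}$.
\end{itemize}
The output is $\hat y$ and $\hat\Delta$. The correction replaces \eqref{printed} by
\begin{equation}\label{corrected}
A(x+\hat y-\hat\Delta)\ge\OPT.
\end{equation}
The two constraints agree until a resolution uses $s=\phi$. Their Claim~3 treats the constraints as equivalent, so \eqref{corrected} is the form that their own proof relies on.

\begin{proposition}
With \eqref{corrected} in place of \eqref{printed}, the mechanism above is an instance of Algorithm~\ref{alg}, and it ends with $\hat y=y$ and $\hat\Delta=\Delta$. Hence it has all the properties in Theorem~\ref{thm}.
\end{proposition}

\begin{proof}
Put $z=\hat y-\hat\Delta$, and let $y$ be $\hat y$ with each $r_j$ added to the cell $(t_j,s_j)$. The rows of $\hat\Delta$ sum to zero, so $d_t=\sum_{j:\,t_j=t}r_j$. For the same reason, the corrected program asks precisely that $x\ge0$ and $x+z\in\cP$. Thus $\hat f=f$.

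We proceed by induction on the rounds. Their assignment step is our choice step. A resolution update raises $z_{t_j,s}$ by $\rho$ and changes nothing else in $y$ or $z$, so it is a repayment. Each update exhausts a remainder or a cell, so the loop stops. Suppose that $0<f(t,s)\le d_t$ at that point. Then some $j$ of type $t$ has $r_j>0$. Her choice exhausted $(t,s_j)$, so $s\ne s_j$. Since $f(t,s)\le d_t<1$, the loop would have continued. Hence \eqref{star} holds.

At the end $z\in\cP$, so all carries, and therefore all remainders, are zero.
\end{proof}

\section{Conclusion}

The guarantees of Ashlagi, Saberi and Shameli rest on two facts. A carry that stays below one turns a rising floor into a cell-by-cell rounding of a fractional optimum. A Pareto improvement would reveal room in a cell that had none. Neither fact depends on the particular order or size of the repayments, so one short argument covers both their corrected mechanism and the simpler default rule.

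\appendix
\section{Why the Correction Is Needed}\label{app}

Run the mechanism with the printed constraint \eqref{printed} on the instance of Section~\ref{sec:example}. As before, student~1 receives $s_2$. Student~2 receives $s_1$, and her remainder is resolved at $\phi$. The nonzero entries are now
\[
\hat y_{u,s_2}=\hat y_{a,s_1}=1,\qquad \hat\Delta_{a,s_1}=\tfrac12,\qquad \hat\Delta_{a,\phi}=-\tfrac12 .
\]
Let $x_{u,s_1}=x_{u,\phi}=\frac12$ and $x_{b,\phi}=x_{c,\phi}=1$, with all other entries zero. Under $x+\hat y$, the three groups at $s_1$ have loads $\frac32,\frac32,\frac12$, within their shifted intervals $[\frac12,\frac32]$, $[\frac12,\frac32]$, $[0,1]$. The row sums and the quotas of $s_2$ are met, and $A(x+\hat y)=\frac52=\OPT$. So $\hat f(u,s_1)$, which was zero when student~1 chose, has become positive.

Student~3 finds $s_2$ full and receives $s_1$. Her remainder is resolved at $\phi$, and students~4 and~5 receive $\phi$. Students~1 and~3 have the same type, and each holds the other's first choice. Swapping them helps both and changes no count. The outcome is therefore not Pareto efficient for $\q+\hat\Delta$.

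\end{document}
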